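\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bc}{\overline{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A short proof of the inradius bound for random lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_n$ be a monic polynomial whose $n$ zeros are drawn independently from a compactly supported probability measure $\mu$. Krishnapur, Lundberg, and Ramachandran proved, under a moment condition on $\mu$, that with overwhelming probability the lemniscate $\{|p_n|<1\}$ contains a given compact set on which the logarithmic potential of $\mu$ is negative, and misses a given compact set, disjoint from the support, on which it is positive.

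We deduce this theorem from the triangle inequality and Markov's inequality. The proof needs no moment condition, and it gives the exact exponential rate for the first assertion. We also give a short proof that the inradius has an almost sure deterministic limit whenever the potential does not vanish identically on any disk.
\end{abstract}

\maketitle

\section{Introduction}

The (filled) lemniscate of a polynomial $p$ is the open set $\Lambda=\{z\in\C:|p(z)|<1\}$, and its inradius $\rho(\Lambda)$ is the supremum of the radii of the disks it contains. This note concerns the inradius when the zeros of $p$ are independent and identically distributed.

Erd\H{o}s, Herzog, and Piranian \cite[Problem 3]{EHP} asked whether $\rho(\Lambda)\ge c/n$ for all monic polynomials of degree $n$ with zeros in the closed unit disk. Lower bounds of order $1/n^2$ and $1/(n\sqrt{\log n})$ were obtained in \cite{Pomm} and \cite{KLRarea}. A recent preprint of Y.~Geng and D.~Qiu \cite{GQ}, which credits the first bound of order $1/n$ to Price, shows that the least possible inradius is asymptotic to $\pi/(2n)$.

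A random lemniscate is often much thicker than this. M.~Krishnapur, E.~Lundberg, and K.~Ramachandran \cite[Theorem 1.1]{KLR} sampled the zeros $X_1,\dots,X_n$ from a measure $\mu$ satisfying a moment condition. They showed that, outside an event of exponentially small probability, $\Lambda$ contains any prescribed compact set on which the potential of $\mu$ is negative. If the potential is negative somewhere, the inradius is therefore bounded below independently of $n$.

Our purpose is to give a simpler proof of their theorem, and the idea can be stated at once. Applying the triangle inequality to each factor of $p$ gives
\begin{equation}\label{eq:major}
|p(z)|\le\prod_{k=1}^n\bigl(|z_0-X_k|+r\bigr)\qquad\text{whenever } |z-z_0|\le r.
\end{equation}
The right side does not depend on $z$, and it is still a product of i.i.d.\ random variables. So one application of Markov's inequality controls $p$ on a whole disk, whose radius does not depend on $n$. Adding $r$ also keeps each factor away from zero. This removes the singularity of the logarithm, and with it the need for a moment condition.

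\subsection{Previous results on random lemniscates}

The length and topology of random lemniscates were studied in \cite{LL}, \cite{LR}, and \cite{EHL}. The work closest to this note is \cite{KLR}. There, the inclusion of a compact set in $\Lambda$ is first reduced to the case of a Jordan domain with rectifiable boundary. Pommerenke's Bernstein-type inequality for $p'$ then replaces the domain by a net of about $n^2$ points. At each of these points one applies Bennett's inequality, with uniform upper and lower bounds for the second moment of $\log|z-X_1|$. A second net, combined with a gradient estimate, treats the region where the potential is positive. None of these steps is needed below.

We know of no other proof in the literature, and this one remains in use. For zeros uniform in the unit disk, S.~Ghosh \cite{Ghosh} showed that the expected number of components of $\Lambda$ has order $\sqrt n$, and S.~Ghosh, K.~Ramachandran, and A.~Shekhar \cite{GRS} found its asymptotics. The inradius estimate \cite[Proposition 3.1]{GRS}, which concerns disks that grow with $n$, is proved with Bennett's inequality and the net lemma of \cite{KLR}.

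\subsection{Origins of the method}

The ingredients of our proof are classical. Bounding each summand by its supremum over a small ball, shrinking the ball, and passing to a finite cover is the device of A.~Wald's proof that maximum likelihood estimators are consistent \cite{Wald}. We combine it with H.~Chernoff's bound \cite{Chernoff}; that combination is also familiar in statistics, see \cite{Bahadur}. In potential theory the corresponding fact is the principle of descent \cite[Theorem I.6.8]{ST}, or the upper semicontinuity of the maximum of a potential as a function of the measure. It is used to prove large deviation principles for random zeros in \cite{ZZ} and \cite{Butez}. Our contribution is the observation that for lemniscates Wald's device takes the explicit form \eqref{eq:major} and proves the whole theorem, with no input from potential theory or the general theory of large deviations.

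\subsection{Definitions and Notation}

We write $B(z,r)$ and $\Bc(z,r)$ for the open and closed disks with center $z$ and radius $r$. For any $E\subset\C$, let $\rho(E)$ be the supremum of the radii of open disks contained in $E$, with $\rho(E)=0$ if there are none. To a Borel probability measure $\mu$ with compact support $S\subset\C$ we attach
\[
U_\mu(z)=\int_S\log|z-w|\,d\mu(w)\in[-\infty,\infty),\qquad
\Omega^-=\{U_\mu<0\},\qquad \Omega^+=\{U_\mu>0\}.
\]
The moment condition imposed in \cite{KLR} is
\begin{equation}\tag{A}\label{eq:A}
\sup_{z\in K}\int_S(\log|z-w|)^2\,d\mu(w)<\infty\qquad\text{for all compact }K\subset\C.
\end{equation}
We do not assume it.

\subsection{Main results}

\noindent\textbf{Setting}: Let $\mu$ be an arbitrary Borel probability measure with compact support $S\subset\C$, and let $X_1,X_2,\dots$ be independent $S$-valued random variables with law $\mu$. Put
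\[
p_n(z)=\prod_{k=1}^n(z-X_k),\qquad \Lambda_n=\{|p_n|<1\},\qquad \rho_n=\rho(\Lambda_n),\qquad \rho=\rho(\Omega^-).
\]
Events $E_n$ hold \emph{with overwhelming probability} (w.o.p.) if there is $c>0$ such that $\PP(E_n)\ge 1-e^{-cn}$ for all large $n$.

The first result is \cite[Theorem 1.1]{KLR} with the hypotheses \eqref{eq:A} and $\Omega^-\ne\emptyset$ removed.

\begin{thm}\label{thm:main}
Let $K\subset\Omega^-$ and $L\subset\Omega^+\setminus S$ be compact. There are $N<\infty$ and $q\in(0,1)$ such that
\[
\PP\{K\subset\Lambda_n\ \text{ and }\ L\subset\Lambda_n^c\}\ge 1-Nq^n\qquad\text{for all }n\ge1.
\]
In particular, both inclusions hold w.o.p., and $\rho_n\ge a$ w.o.p.\ for every $a\in(0,\rho)$.
\end{thm}

According to \cite[Corollary 1.2]{KLR}, $\rho_n\to\rho$ almost surely if \eqref{eq:A} holds and $S\subset\Omega^-$. The proof given there uses a further theorem on the positive set and an analysis of the boundary of $\Omega^-$. The law of large numbers and the maximum principle suffice, and they give a little more.

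\begin{cor}\label{cor:limit}
Almost surely,
\[
\rho\le\liminf_{n\to\infty}\rho_n\le\limsup_{n\to\infty}\rho_n\le\rho(\{U_\mu\le0\}).
\]
If $U_\mu$ does not vanish identically on any disk, then $\rho_n\to\rho$ a.s. This is the case whenever $S\subset\Omega^-$.
\end{cor}

Although \eqref{eq:major} looks wasteful, it loses nothing on the exponential scale.

\begin{thm}\label{thm:rate}
For every non-empty compact set $K\subset\C$,
\[
\lim_{n\to\infty}\PP\{K\not\subset\Lambda_n\}^{1/n}=\kappa(K):=\sup_{z\in K}\,\inf_{t>0}\int_S|z-w|^t\,d\mu(w).
\]
Moreover, $\kappa(K)<1$ if and only if $K\subset\Omega^-$.
\end{thm}

The other theorems of \cite{KLR} (on the part of $\Omega^+$ that meets $S$, the uniform measure on the circle, and the Ginibre ensemble) are neither used nor reproved here.

\begin{example}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$. Condition \eqref{eq:A} fails, as it does for every measure with an atom. Here $\Omega^-=\{|z^2-1|<1\}$ is the interior of Bernoulli's lemniscate, and $\rho_n$ converges to its inradius almost surely. For $K=\{1\}$ we get $\kappa(K)=\inf_{t>0}2^{t-1}=\frac12$, in agreement with the exact value $\PP\{1\notin\Lambda_n\}=2^{-n}$.

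Next let $\mu$ be normalized area measure on $B(0,R)$, where $1\le R<\sqrt e$. By \cite[Example 1.7]{KLR}, the potential is $\frac{|z|^2-R^2}{2R^2}+\log R$ on this disk and $\log|z|$ outside it. Now $S\not\subset\Omega^-$, but the zero set of $U_\mu$ is a circle, so Corollary~\ref{cor:limit} gives $\rho_n\to R\sqrt{1-2\log R}$ almost surely.
\end{example}

\subsection*{Outline of the paper}

The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:markov} in Section~\ref{sec:prelim} and the three steps at the start of Section~\ref{sec:main}. Corollary~\ref{cor:limit} is proved in the rest of that section, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}.

\section{Preliminary Results}\label{sec:prelim}

The one probabilistic fact behind Theorem~\ref{thm:main} is Chernoff's bound, written for products.

\begin{lemma}\label{lem:markov}
Let $W_1,W_2,\dots$ be i.i.d.\ positive random variables with $\log W_1$ bounded. Then
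\begin{equation}\label{eq:markov}
\PP\{W_1\cdots W_n\ge1\}\le\bigl(\E[W_1^t]\bigr)^n\qquad\text{for all }t>0\text{ and }n\ge1.
\end{equation}
If $\E[\log W_1]<0$, then $\E[W_1^t]<1$ for some $t>0$.
\end{lemma}

\begin{proof}
Markov's inequality applied to $(W_1\cdots W_n)^t$, together with independence, gives \eqref{eq:markov}. Since $\log W_1$ is bounded, $\E[W_1^t]=1+t\,\E[\log W_1]+O(t^2)$ as $t\downarrow0$, which gives the second claim.
\end{proof}

We also record the Cram\'er--Chernoff theorem (\cite{Chernoff}; see \cite{CP} for this form). It is used only for the lower bound in Theorem~\ref{thm:rate}.

\begin{thm}[Cram\'er--Chernoff]\label{thm:cramer}
If $Y_1,Y_2,\dots$ are i.i.d.\ real-valued random variables, then
\[
\lim_{n\to\infty}\PP\{Y_1+\dots+Y_n\ge0\}^{1/n}=\inf_{t\ge0}\E[e^{tY_1}].
\]
\end{thm}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:limit}}\label{sec:main}

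\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat a small disk around each point, and then use compactness.

\noindent\textbf{Step 1: A disk around a point of $K$.}
Let $z_0\in K$. As $r\downarrow0$, the bounded random variables $\log(|z_0-X_1|+r)$ decrease to $\log|z_0-X_1|$. By monotone convergence their means tend to $U_\mu(z_0)\in[-\infty,0)$. Hence we can fix $r>0$ such that the variables
\[
W_k=|z_0-X_k|+r
\]
satisfy $\E[\log W_1]<0$. By the triangle inequality, $|p_n|\le W_1\cdots W_n$ on $\Bc(z_0,r)$. So Lemma~\ref{lem:markov} gives $q(z_0)\in(0,1)$ such that, for all $n$,
\[
\PP\{\Bc(z_0,r)\not\subset\Lambda_n\}\le\PP\{W_1\cdots W_n\ge1\}\le q(z_0)^n.
\]

\noindent\textbf{Step 2: A disk around a point of $L$.}
Let $z_0\in L$ and $d=\operatorname{dist}(z_0,S)>0$. For $0<r\le d/2$ the random variables $\log(|z_0-X_1|-r)$ are uniformly bounded, so their means tend to $U_\mu(z_0)>0$ as $r\downarrow0$. Hence we can fix such an $r$ for which the variables
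\[
W_k=(|z_0-X_k|-r)^{-1}
\]
satisfy $\E[\log W_1]<0$. By the triangle inequality, $1/|p_n|\le W_1\cdots W_n$ on $\Bc(z_0,r)$. So Lemma~\ref{lem:markov} gives $q(z_0)\in(0,1)$ such that, for all $n$,
\[
\PP\{\Bc(z_0,r)\not\subset\Lambda_n^c\}\le\PP\{W_1\cdots W_n\ge1\}\le q(z_0)^n.
\]

\noindent\textbf{Step 3: A finite cover.}
These disks are not random and do not depend on $n$. By compactness, finitely many disks from Step~1 cover $K$, and finitely many from Step~2 cover $L$. Let $N$ be their total number and $q$ the largest of the corresponding $q(z_0)$. A union bound gives the stated inequality, and $Nq^n\le q^{n/2}$ for large $n$. Finally, if $0<a<\rho$, then $\Omega^-$ contains a closed disk of radius $a$. Taking this disk as $K$ shows that $\rho_n\ge a$ w.o.p.
\end{proof}

For the corollary we use the standard facts that $U_\mu$ is subharmonic on $\C$ (in particular, upper semicontinuous) and harmonic off $S$; see \cite{Ransford}.

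\begin{proof}[Proof of Corollary \ref{cor:limit}]
The bound $\liminf\rho_n\ge\rho$ follows from Theorem~\ref{thm:main} and the Borel--Cantelli lemma, applied for each rational $a\in(0,\rho)$.

For the upper bound, let $Q$ be a countable dense subset of $\Omega^+$. For $z\in Q$, the variable $\log|z-X_1|$ is bounded above and has mean $U_\mu(z)>0$, so it is integrable. By the strong law of large numbers, almost surely each point of $Q$ belongs to only finitely many $\Lambda_n$. Fix such an outcome, and suppose that $0<a<\limsup\rho_n$. Then $\Lambda_n$ contains a disk $B(c_n,a)$ for infinitely many $n$. Every point of $\Lambda_n$ is within distance $1$ of $S$, so a subsequence of the $c_n$ converges to some $c$. Each point of $B(c,a)$ then belongs to infinitely many $\Lambda_n$. Thus $B(c,a)$ misses $Q$ and, being open, misses $\Omega^+$. This proves $a\le\rho(\{U_\mu\le0\})$, as required.

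By the maximum principle, on an open disk where $U_\mu\le0$ we have either $U_\mu<0$ throughout or $U_\mu\equiv0$. If the second case never occurs, then $\rho(\{U_\mu\le0\})=\rho$, and so $\rho_n\to\rho$ a.s.

Lastly, suppose that $S\subset\Omega^-$ and that $U_\mu\equiv0$ on some disk. This disk lies in a component $G$ of $\C\setminus S$, and $U_\mu\equiv0$ on $G$ by the identity principle for harmonic functions. The boundary of $G$ is a non-empty subset of $S$, and upper semicontinuity gives $U_\mu\ge0$ there. This contradicts $S\subset\Omega^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\noindent\textbf{Step 1: The upper bound.}
We repeat the proof of Theorem~\ref{thm:main}, choosing $t$ before $r$. Fix $q>\kappa(K)$. For $z_0\in K$, choose $t>0$ with $\E[|z_0-X_1|^t]<q$. By bounded convergence there is $r>0$ with $\E[(|z_0-X_1|+r)^t]<q$. Then \eqref{eq:major} and \eqref{eq:markov} give $\PP\{\Bc(z_0,r)\not\subset\Lambda_n\}\le q^n$. Covering $K$ by finitely many of these disks, we get $\PP\{K\not\subset\Lambda_n\}\le Nq^n$ with $N$ independent of $n$. Since $q>\kappa(K)$ was arbitrary,
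\[
\limsup_{n\to\infty}\PP\{K\not\subset\Lambda_n\}^{1/n}\le\kappa(K).
\]

\noindent\textbf{Step 2: The lower bound.}
For $z\in K$ we have $\PP\{K\not\subset\Lambda_n\}\ge\PP\{|p_n(z)|\ge1\}$. It is therefore enough to show that
\begin{equation}\label{eq:point}
\lim_{n\to\infty}\PP\{|p_n(z)|\ge1\}^{1/n}=\inf_{t>0}\E[|z-X_1|^t].
\end{equation}
To allow for an atom at $z$, put $\alpha=\PP\{X_1\ne z\}$. If $\alpha=0$, both sides of \eqref{eq:point} vanish. Otherwise, let $Y_1,Y_2,\dots$ be i.i.d.\ with the conditional law of $\log|z-X_1|$ given $X_1\ne z$. Since $p_n(z)=0$ as soon as one of $X_1,\dots,X_n$ equals $z$,
\[
\PP\{|p_n(z)|\ge1\}=\alpha^n\,\PP\{Y_1+\dots+Y_n\ge0\}.
\]
Also, $\E[|z-X_1|^t]=\alpha\,\E[e^{tY_1}]$ for $t>0$. As $Y_1$ is real-valued and bounded above, $\E[e^{tY_1}]\to1$ as $t\downarrow0$, so its infima over $t>0$ and over $t\ge0$ agree. Now \eqref{eq:point} follows from Theorem~\ref{thm:cramer}.

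\noindent\textbf{Step 3: The condition $\kappa(K)<1$.}
If $K\subset\Omega^-$, then the limit just computed is less than $1$ by Theorem~\ref{thm:main}. If instead $U_\mu(z)\ge0$ for some $z\in K$, then Jensen's inequality gives $\E[|z-X_1|^t]\ge e^{tU_\mu(z)}\ge1$ for all $t>0$, and so $\kappa(K)\ge1$. \qed

\end{document}
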